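\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\DeclareMathOperator{\SKh}{SKh}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\SHI}{SHI}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\KHI}{KHI}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\wind}{wind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Sutured Khovanov homology distinguishes the tangles closest to braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the balanced tangles in $D\times I$ whose sutured Khovanov homology over $\bZ/2\bZ$ has dimension two or three. We also classify the annular links whose homology has dimension two or three in its highest nonzero annular grading, which answers a question of Binns and Dey. Along the way we prove the categorified wrapping conjecture for links of wrapping number at most five.
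\end{abstract}

\maketitle

\section{Introduction}

Sutured Khovanov homology, taken throughout with coefficients in $\bF=\bZ/2\bZ$, comes in two forms:
\begin{itemize}
\item a vector space $\SKh(T)$ for a balanced, admissible tangle $T\subset D\times I$, where $D$ is a disk \cite{Kh,GW1};
\item a vector space $\SKh(\bL)=\bigoplus_k\SKh(\bL;k)$ for a link $\bL\subset A\times I$, where $A$ is an annulus and $k$ is the annular grading \cite{APS,Ro}.
\end{itemize}

Grigsby and Ni \cite{GN} proved that $\dim\SKh(T)=1$ exactly when $T$ is a braid. They deduced that closed braids are recognized by the summand of $\SKh(\bL)$ whose grading is the wrapping number. Xie and Zhang \cite{XZ} showed that the highest nonzero annular grading can be used instead, so the wrapping number need not be known in advance. Binns and Dey \cite[Question~1.2]{BD} asked for a classification in the next case, that of dimension two, and gave one over $\mathbb C$ for knots whose highest grading is two. In this paper we treat dimensions two and three for all tangles and all annular links.

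Call two tangles \emph{equivalent} if they differ by isotopy and by stacking braids above and below. Let $P$ be a set of $n+2$ interior points of $D$. Let $\alpha,\beta\subset D$ be embedded arcs that meet $P$ exactly in their endpoints, and set
\begin{multline*}
T(\alpha,\beta)=\big((P\setminus\partial\beta)\times[0,\tfrac13]\big)\cup\big(\beta\times\{\tfrac13\}\big)\cup\big(P\times[\tfrac13,\tfrac23]\big)\\
\cup\big(\alpha\times\{\tfrac23\}\big)\cup\big((P\setminus\partial\alpha)\times[\tfrac23,1]\big).
\end{multline*}
This tangle has one maximum and one minimum. Isotope the arcs, relative to $P$, so that their interiors cross minimally, and put
\[
\iota(\alpha,\beta)=2\,|\mathrm{int}\,\alpha\cap\mathrm{int}\,\beta|+|\partial\alpha\cap\partial\beta|.
\]

\begin{thm}\label{thm:main}
Let $T\subset D\times I$ be a nonempty balanced, admissible tangle, and let $r\in\{1,2,3\}$. Then $\dim\SKh(T)=r$ if and only if $T$ is equivalent to some $T(\alpha,\beta)$ with $\iota(\alpha,\beta)=r$.
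\end{thm}

The case $r=1$ is the theorem of Grigsby and Ni. For $r=2$ the tangles are:
\begin{itemize}
\item[(a)] a clasp beside some vertical strands, when $\alpha$ and $\beta$ cross once and share no endpoint;
\item[(b)] a trivial braid with a horizontal circle around $j\ge0$ of its strands, when $\alpha\cup\beta$ is a simple closed curve.
\end{itemize}
For $r=3$ the arcs share one endpoint and cross once. Their subarcs from the shared endpoint to the crossing form a loop $\ell$, and the two free ends lie on the same side of $\ell$. If $j$ of the remaining points of $P$ lie inside $\ell$, the possibilities are:
\begin{itemize}
\item[(c)] the free ends lie inside $\ell$ and $j\ge0$;
\item[(d)] the free ends lie outside $\ell$ and $j\ge1$.
\end{itemize}
The statement fails for $r=4$: a stack of two tangles of type (b) has dimension four and has two closed components. The number $\iota$ is twice the intersection number of Khovanov and Seidel \cite{KS}, and the ``if'' direction is in essence their formula.

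The main obstacle is that a tangle with $\SKh(T)\neq0$ can have vanishing Floer homology \cite{Ma}. We rule this out in dimension two by applying the deformation of Batson and Seed \cite{BatS} with weights on the arcs of the tangle. We then play two Floer theories against each other: the instanton homology of the tangle exterior \cite{Xie,XZ} and the Heegaard Floer homology of the double branched cover \cite{GW1}. The idea of isolating a small non-product piece of a sutured manifold comes from Juh\'asz \cite{Ju3}, and was used for nearly fibered knots and nearly braided links in \cite{BS2,LY2,BD}. We also use the detection theorems of Baldwin--Sivek \cite{BS1} and Li--Xie--Zhang \cite{LXZ2}.

For a link $\bL\subset A\times I$, let $\deg(\bL)$ be the largest $k$ with $\SKh(\bL;k)\ne0$, and let $\wrap(\bL)$ be the least number of points in which a meridional disk meets $\bL$. Always $\deg(\bL)\le\wrap(\bL)$. Equality is Grigsby's \emph{categorified wrapping conjecture} (see \cite{Ma}). The next theorem does not assume it, and answers the question of Binns and Dey over $\bF$.

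\begin{thm}\label{thm:annular}
Let $\bL\subset A\times I$ be a nonempty link, let $m=\deg(\bL)$, and let $r\in\{1,2,3\}$. Then $\dim\SKh(\bL;m)=r$ if and only if $\bL$ is the closure of a tangle equivalent to some $T(\alpha,\beta)$ with $\iota(\alpha,\beta)=r$. In that case $m=\wrap(\bL)$.
\end{thm}

The proof needs a new lower bound for $\deg(\bL)$. A \emph{meridional surface} is a connected, oriented, properly embedded surface in the solid torus $A\times I$ whose boundary is a meridian.

\begin{thm}\label{thm:genus}
For every link $\bL\subset A\times I$ there is a meridional surface $S$, transverse to $\bL$, with
\[
4g(S)+|S\cap\bL|\le\deg(\bL).
\]
\end{thm}

Xie and Zhang \cite{XZ} obtained this bound with $2g(S)$ in place of $4g(S)$. Let $\wind(\bL)$ be the sum of the absolute values of the winding numbers of the components of $\bL$.

\begin{cor}\label{cor:wrap}
If $\wrap(\bL)\le\wind(\bL)+4$, and in particular if $\wrap(\bL)\le5$, then $\deg(\bL)=\wrap(\bL)$.
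\end{cor}

We do not settle the categorified wrapping conjecture in general. It is the missing case $r=0$ of the classification, since it predicts when $\SKh(T)$ vanishes. Grigsby proposed to prove it with double branched covers, and examples of Hedden, Wehrli and Martin show that this cannot work in general \cite{Ma}. Theorem~\ref{thm:genus} is what that approach does prove. Ren \cite{Ren} recently disproved the version of the conjecture for the Kauffman bracket, using a knot of wrapping number four.

\section{Preliminaries}

We refer to \cite{Ju3} for sutured manifolds. An \emph{$n$-tangle} is a properly embedded $1$-manifold in $D\times I$ whose boundary consists of $n$ points on each of $D\times\{0\}$ and $D\times\{1\}$. An arc is \emph{vertical} if it joins these two disks. Otherwise it is a \emph{top} or a \emph{bottom} arc; an $n$-tangle has equally many of each. A \emph{string link} is a tangle all of whose components are vertical arcs.

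Two tangles are equivalent exactly when they are related by an orientation-preserving homeomorphism of $D\times I$ that preserves each of $D\times\{0\}$ and $D\times\{1\}$. We call them \emph{homeomorphic} if they are related by any homeomorphism preserving $D\times\partial I$. A tangle homeomorphic to $T(\alpha,\beta)$ is equivalent to some $T(\alpha',\beta')$ with the same value of $\iota$.

\subsection{Sutured Khovanov homology}

The complex $\CKh$ of a tangle diagram is built from its cube of resolutions. A resolution containing a top arc contributes $0$. Any other resolution contributes one tensor factor $\bF[X]/(X^2)$ for each circle. The edge maps are Khovanov's merge and split maps, with $X=0$ on arcs. We write $i$ and $q$ for the homological and quantum gradings.

\begin{prop}\label{prop:basic}
Let $T$ be an $n$-tangle.
\begin{enumerate}
\item $\SKh$ is multiplicative under stacking and under placing tangles side by side. Equivalent tangles have homology of the same dimension.
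\item $\dim\SKh(T)$ is odd if and only if $T$ is a string link, and equals $1$ if and only if $T$ is a braid. If a string link $T$ is obtained by tying a knot $K$ in a strand of $T'$, then $\SKh(T)\cong\SKh(T')\otimes\Kh_r(K)$, where $\Kh_r$ is reduced Khovanov homology.
\item If $\bL$ is the closure of $T$, then $\SKh(\bL;n)\cong\SKh(T)$, and $\SKh(\bL;k)=0$ for $|k|>n$.
\item If the components of $T$ are partitioned into two balanced tangles $T_1$ and $T_2$, then $\dim\SKh(T)\ge\dim\SKh(T_1)\cdot\dim\SKh(T_2)$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the complexes are tensor products, as in the proof of \cite[Lemma~3.5]{GN}. Part (2) is \cite[Theorem~1.1, Lemmas~3.2 and~3.5]{GN}, and (3) is \cite[Theorem~3.1]{GW2}. For (4), compose $T$ with a braid so that $T_1$ and $T_2$ close up to sublinks $\bL_1$ and $\bL_2$. Martin's annular link splitting spectral sequence \cite[Theorem~3.1]{Ma} runs from $\SKh(\bL_1\cup\bL_2)$ to $\SKh(\bL_1)\otimes\SKh(\bL_2)$ and preserves the annular grading. Take its part in grading $n$.
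\end{proof}

We will also use the symmetry $\dim\SKh(\bL;k)=\dim\SKh(\bL;-k)$, which comes from exchanging the two labels on every essential circle.

\subsection{Double branched covers}

Let $\Sigma(T)$ be the sutured double cover of $D\times I$ branched along $T$. A string link is \emph{prime} if no strand contains a local knot.

\begin{thm}\label{thm:HF}\
\begin{enumerate}
\item $\dim\SFH(\Sigma(T))\le\dim\SKh(T)$ \cite[Proposition~5.20]{GW1}.
\item If $T$ is a prime string link, then $\Sigma(T)$ is irreducible. If $\Sigma(T)$ is a product, then $T$ is a braid \cite[Lemma~3.4, Proposition~3.6]{GN}.
\item An irreducible balanced sutured manifold has $\SFH\neq0$ if and only if it is taut, and has $\dim\SFH=1$ if and only if it is a product. Decomposition along a product annulus whose boundary curves are nonzero in $H_1(R_\pm)$ does not increase $\dim\SFH$ \cite{Ju1,Ju2,Ju3}.
\end{enumerate}
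\end{thm}

For $\bL\subset A\times I$, let $\Sigma(\bL)$ be the double branched cover in which the circles of $\partial A\times\{0\}$ lift trivially. Its sutures cover the cores of $\partial A\times I$. Let $\delta\in H_2(\Sigma(\bL),\partial\Sigma(\bL))$ be the class of the preimage of a meridional disk.

For a balanced sutured manifold $(M,\gamma)$ and $a\in H_2(M,\partial M)$, let $z(a)$ be the maximum of $\langle\mathfrak s-\mathfrak s',a\rangle$ over $\mathrm{Spin}^c$ structures $\mathfrak s,\mathfrak s'$ in the support of $\SFH(M,\gamma)$. Let $x^s(a)$ be the minimum, over surfaces representing $a$ with components $S_i$, of
\[
\sum_i\max\big(0,\tfrac12|S_i\cap s(\gamma)|-\chi(S_i)\big).
\]

\begin{thm}\label{thm:HFann}\
\begin{enumerate}
\item There is a spectral sequence from $\SKh$ of the mirror of $\bL$ to $\SFH(\Sigma(\bL))$. Up to sign and shift, it identifies the annular grading with twice the Alexander grading defined by $\delta$ \cite{Ro}, \cite[Section~2]{GW2}. Hence $z(\delta)\le\deg(\bL)$.
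\item If $M$ is irreducible and $\partial M$ consists of tori, then $z=x^s$ \cite{FJR}.
\end{enumerate}
\end{thm}

\subsection{Instanton homology}

Instanton groups have complex coefficients. Let $\|\bL\|$ be the minimum of $2g(S)+|S\cap\bL|$ over meridional surfaces $S$. Every meridional surface meets $\bL$ in at least $\wind(\bL)$ points.

If $T_0$ is a collection of vertical arcs in a sutured manifold, its \emph{exterior} is obtained by removing a neighborhood of $T_0$ and adding one meridional suture for each arc. We write $E(T)$ for the exterior of a string link $T\subset D\times I$. Xie \cite{Xie} defined a graded group $\AHI(\bL)$, and Xie and Zhang \cite{XZ} defined a group $\SHI(M,T)$ for a balanced tangle $T$ in a balanced sutured manifold $M$.

\begin{thm}\label{thm:AHI}\
\begin{enumerate}
\item There is a spectral sequence converging to $\AHI(\bL)$ whose $E_2$ page is the annular Khovanov homology over $\mathbb C$ of the mirror of $\bL$. It preserves the annular grading. It is induced by the cube filtration, so its $s$-th differential shifts the homological grading by $s$ \cite{Xie}. In particular, $\dim\AHI(\bL;k)\le\dim\SKh(\bL;k)$.
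\item The largest $k$ with $\AHI(\bL;k)\neq0$ is $\|\bL\|$. If $(M,T)$ is obtained by cutting $(A\times I,\bL)$ along a surface realizing $\|\bL\|$, then $\AHI(\bL;\|\bL\|)\cong\SHI(M,T)$ \cite[Theorem~1.6 and its proof]{XZ}.
\item If $T$ is the union of vertical arcs $T_0$ and a possibly empty link $J$, and $M'$ is the exterior of $T_0$, then $\SHI(M,T)\cong\SHI(M',J)$. See \cite[Lemma~7.10]{XZ}, and \cite[Section~3]{LXZ1} for its use with $J\ne\emptyset$.
\item Let $F$ be a compact, connected, oriented surface with nonempty boundary, and let $J\subset F\times I$ be a nonempty link. If $\dim\SHI(F\times I,J)\le2$, then $J$ is isotopic to a simple closed curve in $F\times\{\frac12\}$ \cite[Theorem~1.3]{LXZ2}.
\end{enumerate}
\end{thm}

A sutured manifold is \emph{reduced} if every incompressible product annulus is parallel to a suture. It is \emph{horizontally prime} if every horizontal surface is parallel to $R_+$ or $R_-$. A compact submanifold of $S^3$ with connected boundary is irreducible and has $H_2=0$.

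\begin{thm}\label{thm:SHI}
Let $M$ be a balanced sutured manifold that embeds in $S^3$ and has connected boundary.
\begin{enumerate}
\item $\SHI(M)\ne0$ if and only if $M$ is taut \cite[Section~7]{KM1}, and $\dim\SHI(M)=1$ if and only if $M$ is a product \cite[Theorem~1.2]{GL}.
\item $\SHI$ is unchanged by decomposition along a horizontal surface, a product disk, or a product annulus whose boundary curves are nonzero in $H_1(R_\pm)$. It takes disjoint unions to tensor products \cite[Sections~6 and~7]{KM1}.
\item If $M$ is taut, reduced, horizontally prime and not a product, then $\dim\SHI(M)\ge b_1(M)+1$ \cite[Corollary~1.16]{GL}. (Such an $M$ has no essential product disks \cite[Section~2]{Ju3}.)
\item If $M'$ is the exterior of a vertical arc that is zero in $H_1(M,\partial M;\mathbb Q)$, then $\dim\SHI(M)\le\dim\SHI(M')$ \cite{LY1}.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:vertical}
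If $T$ is the union of a string link $T_0$ and a possibly empty link $J$, then
\[
0<\dim\SHI(E(T_0),J)\le\dim\SKh(T).
\]
In particular, the exterior of a string link is taut.
\end{cor}

\begin{proof}
If $T$ is an $n$-tangle, its closure $\bL$ has $\wind(\bL)=n$. So the cutting disk realizes $\|\bL\|=n$. Apply Theorem~\ref{thm:AHI} and Proposition~\ref{prop:basic}(3).
\end{proof}

\section{Proof of the main theorem}

We begin with the tangles that appear in the theorem. The \emph{plat closure} of a $2$-tangle is obtained by joining its two upper ends and joining its two lower ends. For $T(\alpha,\beta)$ this is a two-bridge link, whose determinant is the value of $\iota$ on the sphere $D/\partial D$ with its four marked points. The same description applies to the closure of a $1$-tangle $T(\alpha,\beta)$, with $\partial D$ as the fourth marked point.

In cases (c) and (d), the crossing can be removed on the sphere exactly when the side of $\ell$ not containing the free ends has no marked point. So the \emph{bridge strand}, which contains $\alpha$ and $\beta$, is a trefoil in case (c) and is unknotted in case (d). Up to homeomorphism, the $2$-tangles with $\iota=3$ are:
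\begin{itemize}
\item $S_1$, of type (c) with $j=1$, whose plat closure is the unknot;
\item $S_2$, of type (c) with $j=0$, a trivial braid with a local trefoil;
\item $S_3$, of type (d) with $j=1$, whose strands are unknotted and whose plat closure is a trefoil.
\end{itemize}

\begin{lem}\label{lem:models}
If $\iota(\alpha,\beta)=r\in\{1,2,3\}$, then $\dim\SKh(T(\alpha,\beta))=r$.
\end{lem}

\begin{proof}
Write $d(\alpha,\beta)$ for the dimension. If $r=1$, the maximum cancels the minimum and the tangle is a braid. In case (a), the two-crossing diagram of the clasp gives a complex of dimension four whose differential has rank one, so $d(\alpha,\beta)=2$.

Suppose that $\beta$ is obtained from two arcs $\beta',\beta''$, meeting only in a common endpoint $p$, by pushing their union off $p$. Then $\beta$ is the image of $\beta'$ under a half twist along $\beta''$. The two resolutions of the corresponding crossing are $T(\alpha,\beta')$ and the stack of $T(\alpha,\beta'')$ on the braid $T(\beta'',\beta')$. Hence
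\begin{equation}\label{eq:skein}
d(\alpha,\beta)\le d(\alpha,\beta')+d(\alpha,\beta'').
\end{equation}

In case (b) with $n=0$ the tangle is an unknot. If $n>0$, drag an interior point of $\beta$ to another point $p\in P$ without crossing $\alpha$. Then \eqref{eq:skein} gives $d(\alpha,\beta)\le1+1$, and Proposition~\ref{prop:basic}(4) gives equality.

In cases (c) and (d), slide the crossing along $\alpha$ to its free end $p$. One of the resulting arcs has $\iota=2$ with $\alpha$ and the other has $\iota=1$, so $d(\alpha,\beta)\le3$. The tangle is a string link containing a knotted strand or a copy of $S_3$, so it is not a braid. By Proposition~\ref{prop:basic}(2), $d(\alpha,\beta)=3$.
\end{proof}

We next adapt the construction of \cite{BatS} to tangles. Fix a diagram of $T$, a commutative $\bF$-algebra $R$, and a weight $w(K)\in R$ for each component $K$ of $T$. The weights are not required to extend over any closure of $T$. For a crossing $c$, let $\partial_c$ be its contribution to the differential $\partial$, let $h_c$ be the saddle map at $c$ in the opposite direction, and let $\lambda_c$ be the sum of the weights of the two strands at $c$. On $\CKh\otimes R$, set
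\[
\partial_w=\partial+\sum_c\lambda_ch_c.
\]

\begin{lem}\label{lem:deform}
We have $\partial_w^2=0$. If $R$ is a field and $T'$ is obtained from $T$ by changing crossings between components of different weights, then $\dim_RH(\partial_w)\le\dim\SKh(T')$.
\end{lem}

\begin{proof}
For an edge $e$ of the diagram, let $X_e$ be multiplication by $X$ on the component of the resolution containing $e$. Saddle maps at different crossings commute, and $\partial_c^2=h_c^2=0$. Moreover,
\[
\partial_ch_c+h_c\partial_c=X_e+X_{e'},
\]
where $e,e'$ may be taken to be either the two edges of the overstrand at $c$ or the two edges of the understrand. These identities hold in Khovanov's complex of the closure of $T$. None of the maps raises the annular grading, so the identities descend to the top graded piece, which is $\CKh$.

It follows that $\partial_w^2$ is a sum with one term $w(e)X_e$ for each end of an edge $e$ at a crossing. An edge with both ends at crossings contributes twice. An edge with an end on the boundary has $X_e=0$. So $\partial_w^2=0$.

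Now let $R$ be a field. Changing a crossing $c$ exchanges the roles of $\partial_c$ and $h_c$. If $\lambda_c\ne0$, multiplying the $1$-resolutions of $c$ by $\lambda_c$ gives an isomorphism between the two deformed complexes. Thus $H(\partial_w)$ can be computed from $T'$. Finally, $\partial$ preserves $q$ and each $h_c$ lowers $q$ by two. Filtering by $q$ gives the inequality.
\end{proof}

\begin{prop}\label{prop:components}
If $\dim\SKh(T)=2$ and $T$ has a top arc, then $T$ has only one top arc and no closed components.
\end{prop}

\begin{proof}
Suppose not. Let $K_1$ be a top arc, and let $K_2$ be another top arc or a closed component. Take $R=\bF[w_1,w_2]$, give $K_1$ and $K_2$ the weights $w_1$ and $w_2$, and give all other components weight $0$. If both variables have $(i,q)$-degree $(2,2)$, then $\partial_w$ is homogeneous of degree $(1,0)$.

Cancelling all invertible entries of $\partial_w$ leaves a homotopy equivalent complex of free $R$-modules of rank $\dim\SKh(T)=2$. A nonzero entry from a generator $x$ to a generator $y$ is now a homogeneous polynomial of positive degree, which forces $q(x)>q(y)$. So there is at most one nonzero entry. This entry vanishes at some point $(a_1,a_2)\ne(0,0)$ over the algebraic closure of $\bF$. For the weights $a_1,a_2$ we therefore have $H(\partial_w)\neq0$.

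Suppose that some top arc has nonzero weight $a$. Change crossings so that the union $T_a$ of the components of weight $a$ lies over the rest of the diagram. The result is equivalent to $T_a$ placed beside the remaining components. Every bottom arc has weight $0$, so $T_a$ has more upper ends than lower ends. Hence every resolution of the side-by-side diagram contains a top arc, and its homology is zero. This contradicts Lemma~\ref{lem:deform}.

So $K_2$ is closed, $a_1=0$ and $a_2\neq0$. Lifting $K_2$ over the rest of the diagram, Lemma~\ref{lem:deform} gives $\SKh(T\setminus K_2)\otimes\Kh(K_2)\ne0$. Both factors have even dimension, since neither tangle is a string link. Proposition~\ref{prop:basic}(4) now gives $\dim\SKh(T)\ge4$, a contradiction.
\end{proof}

\begin{prop}\label{prop:ring}
If $\dim\SKh(T)=2$ and $T$ has no top arc, then $T$ is equivalent to a tangle of type \textup{(b)}.
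\end{prop}

\begin{proof}
Here $T$ is the union of a string link $T_0$ and a nonempty link $J$. Since $\dim\Kh(J)\ge2$, Proposition~\ref{prop:basic} shows that $T_0$ is a braid, which we may take to be trivial. Then $E(T_0)=F\times I$ for a planar surface $F$, and $\dim\SHI(F\times I,J)\le2$ by Corollary~\ref{cor:vertical}. Apply Theorem~\ref{thm:AHI}(4).
\end{proof}

\begin{prop}\label{prop:clasp}
If $\dim\SKh(T)=2$ and $T$ has a top arc, then $T$ is equivalent to a tangle of type \textup{(a)}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:components}, $T$ consists of a top arc $u$, a bottom arc $v$, and a union $T_0$ of $n-2$ vertical arcs. Remove neighborhoods $N(u)$ and $N(v)$ from $D\times I$ to obtain a sutured manifold $W$ with no new sutures. Thus $R_+(W)$ is $D\times\{1\}$ tubed along $u$, and $R_-(W)$ is $D\times\{0\}$ tubed along $v$. Let $E$ be the exterior of $T_0$ in $W$.

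\smallskip
\emph{Step 1: $E$ is a product.} We show that $\dim\SHI(E)=1$. Placing a vertical strand beside $T$ does not change $\SKh(T)$. It does not change $\SHI(E)$ either, since the old $E$ is recovered by decomposing along a product disk. So in this step we may assume $n\ge3$.

Close $T$ up to a link $\bL$, using a braid chosen so that one end of $u$ is joined to an end of $v$, while the other ends of $u$ and $v$ are joined to $T_0$. Then $\wind(\bL)=n-2$. Also $\wrap(\bL)=n$, because $\SKh(\bL;n)\ne0$. Hence $\|\bL\|=n$. This value is realized by the surfaces $R_\pm(W)$, which have genus one and meet $\bL$ in $n-2$ points.

These two surfaces cut the solid torus into $W$ and a second piece $W_0$, which contains $N(u)$ and $N(v)$. By the choice of closure, $\bL\cap W_0$ consists of vertical arcs. Let $E_0$ be their exterior in $W_0$. Cut the solid torus along $R_+(W)$ alone and take the exterior of the resulting vertical arcs. This manifold is the union of $E$ and $E_0$ along a horizontal surface. Theorems~\ref{thm:AHI} and~\ref{thm:SHI}(2) give
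\[
0<\dim\SHI(E)\cdot\dim\SHI(E_0)=\dim\AHI(\bL;n)\le2.
\]
If $E_0$ were a product, then $W_0$ would be a product too. But a meridian disk of $N(u)$ compresses $R_+(W)$ in $W_0$. So $\dim\SHI(E_0)=2$ and $\dim\SHI(E)=1$, and $E$ is a product by Theorem~\ref{thm:SHI}(1).

\smallskip
\emph{Step 2: the double branched cover.} By Step 1, $(W,T_0)\cong(F\times I,Q\times I)$, where $F$ is a torus with one hole and $Q\subset F$ has $n-2$ points. We recover $D\times I$ by attaching $2$-handles along curves $a\times\{1\}$ and $b\times\{0\}$, with $a,b\subset F\setminus Q$. The cocores of these handles are $u$ and $v$. Since $H_1(D\times I)=0$, we have $a\cdot b=\pm1$. Put $a$ and $b$ in minimal position in $F\setminus Q$.

Over $W$, the cover $\Sigma(T)$ is $\widetilde F\times I$ for a double cover $\widetilde F\to F$ branched along $Q$. The preimages $\tilde a$ and $\tilde b$ are connected, because $a$ and $b$ are meridians of $u$ and $v$. Hence $(\widetilde F,\tilde b,\tilde a)$ is a Heegaard diagram for $\Sigma(T)$. It is admissible since $\tilde a\cdot\tilde b=\pm2$.

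Suppose that $\tilde a$ and $\tilde b$ form a bigon, and take an innermost one. The covering involution cannot preserve this bigon: it would act as a rotation exchanging the two sides, whereas it preserves $\tilde a$. So the bigon projects to a bigon between $a$ and $b$ that misses $Q$, contrary to minimal position. Thus $\tilde a$ and $\tilde b$ are in minimal position, and the Floer differential vanishes. By Theorem~\ref{thm:HF}(1),
\[
2|a\cap b|=\dim\SFH(\Sigma(T))\le2.
\]

So $a$ and $b$ meet once, and $Q$ lies in the annulus $F\setminus(a\cup b)$. This determines $(F,Q,a,b)$ up to orientation-preserving homeomorphism. Therefore, for each $n$, at most one equivalence class of $n$-tangles satisfies the hypotheses. By Lemma~\ref{lem:models}, the tangle of type (a) does.
\end{proof}

We turn to dimension three, beginning with two strands.

\begin{lem}\label{lem:two}
A $2$-tangle $S$ with $\dim\SKh(S)=3$ is homeomorphic to $S_1$, $S_2$ or $S_3$. Moreover, $S_3$ has a self-equivalence exchanging its strands.
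\end{lem}

\begin{proof}
The tangle $S$ is a string link. Suppose it is obtained by tying a nontrivial knot $K'$ in a strand of $S'$. By Proposition~\ref{prop:basic}(2) and unknot detection \cite{KM2}, \cite[Proposition~3.7]{GN}, the tangle $S'$ is a braid and $\dim\Kh_r(K')=3$. Then $K'$ is a trefoil \cite{BS1}, and $S$ is homeomorphic to $S_2$. So assume that $S$ is prime. By Theorem~\ref{thm:HF}, $\Sigma(S)$ is irreducible and is not a product.

Let $K$ be the plat closure of $S$. Attaching a $2$-handle to $E(S)$ along the outer suture gives the exterior of $K$ with two meridional sutures. The cocore of the handle is a vertical arc $o$. By Theorem~\ref{thm:SHI}(4) and Corollary~\ref{cor:vertical}, the instanton knot homology satisfies
\[
\dim\KHI(K)\le\dim\SHI(E(S))\le3.
\]
This dimension is odd, so $K$ is the unknot \cite{KM1} or a trefoil \cite{BS1}. Its double branched cover $Y$ is therefore $S^3$ or $\pm L(3,1)$. The arc $o$, extended to end on $K$, lifts to a knot $\tilde o\subset Y$. The manifold $\Sigma(S)$ is the exterior of $\tilde o$ with two meridional sutures, so $\dim\widehat{HFK}(Y,\tilde o)\le3$.

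Suppose $Y=S^3$. This dimension is odd and is not $1$, so $\tilde o$ is a trefoil \cite{HW}. The covering involution is a strong inversion of $\tilde o$, and a trefoil has only one strong inversion up to conjugacy \cite{Sa}. Passing to the quotient, $S$ is determined up to homeomorphism. The tangle $S_1$ satisfies the same hypotheses, so $S$ is homeomorphic to $S_1$.

Suppose $Y=\pm L(3,1)$. Then $\tilde o$ is Floer simple. By Ni and Wu \cite{NW}, a Floer simple knot in an L-space minimizes the rational genus in its homology class. Each class in $H_1(Y)$ contains an unknot or the core of a Heegaard solid torus, so the generator of $H_2(\Sigma(S),\partial\Sigma(S))$ has Thurston norm zero. Since $|H_1(Y)|$ is squarefree, the boundary of this generator is primitive. It therefore has a norm-minimizing representative with exactly one boundary circle. The component containing that circle has odd Euler characteristic, so it is a disk.

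Hence the irreducible manifold $\Sigma(S)$ is a solid torus, and $S$ is a rational tangle \cite{Li}. Take the suture to have slope $\infty$. The slope of $S$ then has denominator $3$, and stacking braids changes it by arbitrary integers. So there are two such tangles up to equivalence, and they are mirror images. The tangle $S_3$ satisfies the same hypotheses, so $S$ is homeomorphic to $S_3$. Finally, a rational tangle is preserved up to isotopy by the rotation through $\pi$ about the vertical axis, and this rotation exchanges the strands of $S_3$.
\end{proof}

\begin{lem}\label{lem:double}
Let $S$ be a string link that is not a braid, and let $S^{(2)}$ be obtained by replacing each strand with two parallel strands. Then $\dim\SKh(S^{(2)})\ge4$.
\end{lem}

\begin{proof}
The exterior $E(S)$ is taut and is not a product, so $\dim\SFH(E(S))\ge2$. Each meridian of $S$ encloses two strands of $S^{(2)}$, so the cover $\Sigma(S^{(2)})$ is trivial over $E(S)$. It consists of two copies of $E(S)$, joined by one thickened product annulus for each strand of $S$.

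Decompose along these annuli one at a time. At each stage the boundary curves are nonzero in $H_1(R_\pm)$: they are nonseparating except at the last stage, when both sides contain components of $\partial R_\pm$. Theorem~\ref{thm:HF} gives $\dim\SKh(S^{(2)})\ge(\dim\SFH(E(S)))^2\ge4$.
\end{proof}

\begin{prop}\label{prop:three}
If $\dim\SKh(T)=3$, then $T$ is equivalent to a tangle of type \textup{(c)} or \textup{(d)}.
\end{prop}

\begin{proof}
The tangle $T$ is a string link and is not a braid. By Corollary~\ref{cor:vertical}, $E(T)$ is taut and $\dim\SHI(E(T))\le3$. Decompose $E(T)$ along disjoint incompressible product annuli until it is reduced \cite[Section~2]{Ju3}. The boundary curves of these annuli are essential in planar surfaces, hence homologically nontrivial. So $\dim\SHI(E(T))$ is the product of the dimensions for the pieces.

Each annulus, together with two disks in $D\times\partial I$, bounds a ball in $D\times I$, and any two of these balls are nested or disjoint. A piece is obtained from one of these balls, or from $D\times I$, by removing smaller balls and neighborhoods of strands. Each removed region is a tubular neighborhood of a vertical arc. Therefore every piece is the exterior of a string link.

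Since $E(T)$ is not a product, exactly one piece $N=E(S)$ is not a product, and $\dim\SHI(N)\in\{2,3\}$. A horizontal surface cuts $N$ into two parts whose dimensions multiply to this prime number, so one part is a product. Thus $N$ is horizontally prime. By Theorem~\ref{thm:SHI}(3), $b_1(N)\le2$, so $S$ has one or two strands.

All the other pieces are products. Hence $T$ is equivalent to a tangle obtained from $S$ by replacing each strand with a positive number of parallel copies and placing vertical strands alongside. Call the number of copies the \emph{multiplicity} of the strand. By Proposition~\ref{prop:basic}(4), any tangle formed by some of the strands of $T$ has homology of dimension at most $3$. This has two consequences:
\begin{itemize}
\item $\dim\SKh(S)=3$, since $S$ is a string link and is not a braid;
\item by Lemma~\ref{lem:double}, every knotted strand of $S$ has multiplicity one, and at least one strand of $S$ has multiplicity one.
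\end{itemize}

If $S$ has one strand, it is a knot $K$ with $\dim\Kh_r(K)=3$, hence a trefoil \cite{BS1}. Then $T$ is of type (c) with $j=0$.

If $S$ has two strands, apply Lemma~\ref{lem:two}. For $S_1$ and $S_2$ the bridge strand is knotted, so it has multiplicity one. For $S_3$ the symmetry lets us assume that the bridge strand has multiplicity one. In each case, $T$ is obtained from a presentation $S=T(\alpha,\beta)$ by replacing the marked point not on $\alpha\cup\beta$ with a cluster of points, and adding points near $\partial D$. This leaves $\iota(\alpha,\beta)=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ``if'' direction is Lemma~\ref{lem:models}. For the converse, the case $r=1$ follows from \cite[Theorem~1.1]{GN}, since a trivial braid is isotopic to a tangle $T(\alpha,\beta)$ with $\iota(\alpha,\beta)=1$. The case $r=2$ is Propositions~\ref{prop:ring} and~\ref{prop:clasp}, and the case $r=3$ is Proposition~\ref{prop:three}.
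\end{proof}

\section{Proofs of the annular results}

The proof of Theorem~\ref{thm:genus} rests on making a norm-minimizing surface equivariant. Edmonds \cite{Ed} did this for Seifert surfaces of periodic knots using least area surfaces. For an involution, cutting and pasting is enough.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $m=\deg(\bL)$. Adding a concentric core circle raises $\deg$ by one, and adds at least one intersection point to each meridional surface. So we may assume that $\wrap(\bL)$ is even.

Write $\bL$ as the result of split unions and connected sums of links in $S^3$ with a link $\bL_1\subset A\times I$ that has irreducible complement and no local summands. A meridional surface for $\bL_1$ can be moved off the balls where these operations take place. If $\bL_1$ is empty, some meridional disk misses $\bL$ and we are done. Otherwise $M=\Sigma(\bL_1)$ is connected, and it is irreducible by the equivariant sphere theorem, as in \cite[Lemma~3.4]{GN}.

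The manifold $\Sigma(\bL)$ is the connected sum of $M$ with a closed manifold. By the connected sum formula \cite{Ju1}, $z(\delta)$ is the same for $\Sigma(\bL)$ and $M$. Theorem~\ref{thm:HFann} therefore gives $x^s(\delta)\le m$ in $M$.

The boundary of $M$ consists of two tori, exchanged by the covering involution $\tau$. In particular $M$ is not a solid torus, so $\partial M$ is incompressible. There are four sutures, and each has intersection number $\pm1$ with $\delta$. Hence the Thurston norm of $\delta$ is at most $x^s(\delta)-2\le m-2$. Choose an incompressible surface $F$ representing $\delta$, with no sphere or disk components, such that:
\begin{itemize}
\item $-\chi(F)\le m-2$;
\item $\partial F$ has one circle on each torus and is disjoint from $\tau(\partial F)$;
\item $F$ is transverse to the fixed set of $\tau$ and to $\tau F$.
\end{itemize}
Among such surfaces, choose $F$ so that $F\cap\tau F$ has as few circles as possible.

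We claim that no circle of $F\cap\tau F$ bounds a disk in $F$ or in $\tau F$. Otherwise, by symmetry, there is a disk $d\subset\tau F$ whose boundary is such a circle $c$ and whose interior misses $F$. By incompressibility, $c$ bounds a disk $e\subset F$. The surface $F'=(F\setminus e)\cup d$ is embedded, and it is homotopic to $F$ because $M$ is irreducible. There are two cases.
\begin{itemize}
\item If $\tau c\ne c$, push $d$ slightly off $\tau F$, toward the side on which $F\setminus e$ leaves $c$. The pushed disk misses $\tau F$. It also misses its own image under $\tau$, since $\tau d\subset F$ is disjoint from $d$.
\item If $\tau c=c$, then $e=\tau d$. Along $c$, the surface $F'$ consists of two adjacent sheets of $F\cup\tau F$, and $\tau F'$ consists of the other two. Round the corner along $c$ and push $F'$ slightly into the quadrant between its two sheets. This separates $F'$ from $\tau F'$ near $c$.
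\end{itemize}
In both cases $F'\cap\tau F'$ has fewer circles than $F\cap\tau F$. This proves the claim.

Let $G$ be the oriented double curve sum of $F$ and $\tau F$. It can be formed equivariantly. Near a fixed point on $F$ we have local models $\tau(x,y,t)=(-x,-y,t)$ and $F=\{t=x\}$, and the sheets of $G$ are smoothings of the invariant surfaces $t=\pm(|x|+\varepsilon)$. By the claim, $G$ has no sphere or disk components. Also $\chi(G)=2\chi(F)$.

The quotient $G/\tau$ is an oriented embedded surface in $A\times I$, transverse to $\bL_1$, whose boundary is two coherently oriented meridians. A connected surface cannot represent twice a generator of $H_2(A\times I,\partial(A\times I))$. So these meridians bound two different components $S'$ and $S''$, and both are meridional surfaces.

The preimage of a meridional surface $S$ has $-\chi=4g(S)+|S\cap\bL_1|-2$. The remaining components of $G$ have $\chi\le0$. Therefore
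\[
\big(4g(S')+|S'\cap\bL_1|-2\big)+\big(4g(S'')+|S''\cap\bL_1|-2\big)\le-\chi(G)\le2m-4,
\]
and one of $S'$, $S''$ is the required surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wrap}]
Let $S$ be given by Theorem~\ref{thm:genus}. If $S$ is a disk, then $\deg(\bL)\ge\wrap(\bL)$. Otherwise $\deg(\bL)\ge4+\wind(\bL)\ge\wrap(\bL)$. If $\wrap(\bL)=5$, then $\wind(\bL)$ is odd, so the hypothesis holds whenever $\wrap(\bL)\le5$.
\end{proof}

The last ingredient is a consequence of Akhmechet's equivariant annular homology \cite{Akh}.

\begin{lem}\label{lem:pairs}
If $k>\wind(\bL)$, then $\SKh(\bL;k)$ has a homogeneous basis consisting of pairs. The two members of each pair have consecutive homological gradings and different quantum gradings.
\end{lem}

\begin{proof}
Form Bar-Natan's complex of a diagram, using the Frobenius algebra $\bF[H][X]/(X^2+HX)$. In each resolution, number the essential circles from the inside out. Use the basis $\{1,X\}$ on odd circles and $\{1,X+H\}$ on even circles. In each case give the first element annular degree $+1$ and the second $-1$. Inessential circles have annular degree $0$. The differential does not raise this degree \cite{Akh}. Its degree-preserving part defines complexes $C_k$ of free $q$-graded $\bF[H]$-modules, and $C_k/HC_k$ computes $\SKh(\bL;k)$.

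Set $H=1$, and use the idempotent basis $\{X,X+1\}$ on all circles. Give $X$ degree $-1$ and $X+1$ degree $+1$ on odd essential circles, and the opposite degrees on even ones. This basis is adapted to the annular filtration, and in it the whole differential preserves the degree. So $\bigoplus_kC_k/(H-1)C_k$ is isomorphic to Bar-Natan's complex at $H=1$.

By Turner \cite{Tu}, the homology of that complex has a basis indexed by the orientations of $\bL$. Each generator labels the circles of the oriented resolution according to their orientation and the parity of their nesting depth. Its annular degree is thus, up to sign, the total winding number of the orientation. Hence $C_k/(H-1)C_k$ is acyclic for $k>\wind(\bL)$.

It follows that $C_k$ is a direct sum of graded complexes $\bF[H]\xrightarrow{H^s}\bF[H]$ with $s\ge0$. Modulo $H$, a summand with $s=0$ is acyclic. A summand with $s>0$ contributes a pair whose quantum gradings differ by $2s$.
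\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annular}]
The ``if'' direction follows from Lemma~\ref{lem:models} and Proposition~\ref{prop:basic}(3). Conversely, suppose that $\dim\SKh(\bL;m)=r\le3$.

We first show that $m\le\|\bL\|$. This is clear if $m\le\wind(\bL)$. Otherwise Lemma~\ref{lem:pairs} shows that $\SKh(\bL;m)$ consists of a single pair. Each quantum grading then has dimension at most one, so by the universal coefficient theorem the homology over $\mathbb C$ is a pair in the same gradings. Its members have consecutive homological gradings. Hence no differential from the $E_2$ page onward can connect them in the spectral sequence of Theorem~\ref{thm:AHI}(1), applied to the mirror of $\bL$. So $\AHI$ of the mirror is nonzero in grading $m$, and Theorem~\ref{thm:AHI}(2) gives $m\le\|\bL\|$.

Now let $S$ be the surface given by Theorem~\ref{thm:genus}. Then
\[
4g(S)+|S\cap\bL|\le m\le\|\bL\|\le2g(S)+|S\cap\bL|.
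\]
So $S$ is a disk meeting $\bL$ in exactly $m$ points, and $\wrap(\bL)=m$. Cutting along $S$ gives an $m$-tangle $T$ with $\dim\SKh(T)=r$, and Theorem~\ref{thm:main} applies to $T$.
\end{proof}

\end{document}
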